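\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbf p}
\newcommand{\rr}{\mathbf r}
\newcommand{\uu}{\mathbf u}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The Isostatic Theorem in an Arbitrary Two-Dimensional Container}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix any Riemannian surface, with or without boundary. We show that a jammed packing of disks in it, with generic ratios of radii, has exactly one dimension of equilibrium stresses, provided that its contacts are of the ordinary kind and that its cycles of at most $L$ contacts are contractible. Here $L$ is an absolute constant. In a compact container with smooth boundary the provisos hold for all packings of small disks. In particular, on every closed hyperbolic surface a generic jammed packing of $n$ small disks has exactly $2n+1$ contacts. We also show, using Hart's theorem on tangent circles, that the condition on short cycles cannot be removed.
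\end{abstract}

\section{Introduction}

When hard frictionless disks are squeezed until they lock, the forces at their contacts form an equilibrium stress. For disks of random sizes one expects this stress to be unique up to scale, so that the packing has no more contacts than it needs \cite{Roux}. Such a packing is called \emph{isostatic}. Connelly, Gortler, Solomonides and Yampolskaya \cite{CGSY} proved that a jammed packing in a flat torus is isostatic when the ratios of the radii and the lattice are both generic. They also treated the region between three mutually tangent circles. They asked for the same result on the sphere, on hyperbolic surfaces with generic moduli, and in bounded containers of generic shape. Connelly, Gortler and Theran \cite{CGT} then found an elementary argument in the plane, based on Cauchy's count of sign changes. It reproves the case of three circles, and shows that $n$ disks in the plane with generic radii have at most $2n-3$ contacts.

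Here the container is any smooth Riemannian surface. Its genus, its curvature, and the number and shape of its walls are arbitrary, and none of them is perturbed. Only the ratios of the radii are generic, which for us means that they avoid a set of measure zero. Theorem~\ref{thm:main} says that a packing then has at most one stress up to scale, as long as it is \emph{$L$-fine}. The main part of this condition, defined in Section~\ref{sec:jammed}, is that cycles of at most $L$ contacts are contractible. One value of $L$ serves for all containers. On a closed surface of Euler characteristic $\chi\le0$ one can also take $L=88+264|\chi|$.

One would like to have no condition on the packing. An example in \cite{CGSY}, with two disks touching each other four times in a rectangular torus, shows that repeated contacts must be excluded. It is natural to hope that they are the only obstruction. Theorem~\ref{thm:hart} shows that they are not. For each $n\ge8$ there is a container in which a whole open set of ratios gives jammed packings of $n$ disks with a simple, triangle-free contact graph and two independent stresses. So the condition on cycles is needed, and the least possible $L$ is finite and at least $4$. We do not determine it.

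The difficulty in the proof is that, once the container has handles or several holes, Cauchy's count no longer shows that the contact equations are independent. We prove instead that a dependence cannot persist as the radii vary. A minimal dependence that persisted would live on a graph that is almost $4$-regular. Each cycle of such a graph carries a first-order deformation of the packing, and two cycles joined by exactly one edge always interact at second order, whatever the metric is. Three such pairs of cycles are enough to force a relation among the ratios of the radii.

\section{Jammed packings in a container}\label{sec:jammed}

A \emph{container} is a connected $C^\infty$ Riemannian surface $M$. Its boundary, which may be empty, is the \emph{wall}. We do not assume that $M$ is orientable or compact, so that, for instance, a polygon with its corners deleted is allowed. The \emph{disk} with center $\p_i$ and radius $r_i>0$ is the image of the closed ball of radius $r_i$ under $\exp_{\p_i}$, which is required to embed that ball in $M$. A \emph{packing} $(\p,\rr)$ consists of $n$ disks with disjoint interiors. Its \emph{ratio vector} is
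\[
\bar\rr=(r_2/r_1,\dots,r_n/r_1)\in\R_{>0}^{n-1}.
\]
A \emph{contact} is a point common to two disks, or to a disk and the wall. The \emph{contact graph} has a vertex at each center. For each contact between two disks it has an edge, drawn in $M$ along the two radii that end at the contact.

Let $L\ge2$. A packing is \emph{$L$-fine} if the following hold.
\begin{enumerate}[(i)]
\item No two disks touch more than once, no disk touches the wall more than three times, and at no contact do the two tangent curves osculate.
\item Every cycle of length at most $L$ in the contact graph is contractible in $M$.
\end{enumerate}
For $L=2$, condition (ii) adds nothing to (i). All packings below satisfy (i).

A packing is \emph{jammed} if it has a contact, and every continuous motion of it through packings with the same radii consists of its images under isometries of $M$.

At a contact $e$ between disks $i$ and $j$, the two radii form a geodesic. The curvatures of the two circles at $e$ are the logarithmic derivatives of the normal Jacobi fields vanishing at $\p_i$ and at $\p_j$. Since the circles do not osculate, $\p_i$ and $\p_j$ are not conjugate. So the geodesic and its length $d_e(\p_i,\p_j)$ vary smoothly with the endpoints. Likewise, at a wall contact the center is not a focal point of the wall, and the length $d_e(\p_i)$ of the perpendicular to the wall varies smoothly. Define the \emph{gap}
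\[
g_e=d_e(\p_i,\p_j)-r_i-r_j,\qquad\text{or}\qquad g_e=d_e(\p_i)-r_i\ \text{ for a wall contact}.
\]
A nearby $(\p,\rr)$ is a packing exactly when all $g_e\ge0$, and its contacts then correspond to those $e$ with $g_e=0$.

Let $\uu_{ie}$ be the unit vector at $\p_i$ pointing to the contact $e$. For fixed $i$ these vectors are distinct. A first-order variation $(\p',\rr')$ is the same thing as a choice of an affine function
\[
f_i(\uu)=r_i'+\p_i'\cdot\uu
\]
on each tangent plane $T_{\p_i}M$. By the first variation of length,
\begin{equation}\label{eq:first}
dg_e(\p',\rr')=-f_i(\uu_{ie})-f_j(\uu_{je}),
\end{equation}
where the second term is absent for a wall contact.

\section{Stresses and circuits}\label{sec:stress}

A \emph{flex} is a vector $\p'$ with $dg_e(\p',0)=0$ for every contact $e$. It is \emph{trivial} if it comes from a Killing field tangent to the wall. The packing is \emph{infinitesimally rigid} if all flexes are trivial. A \emph{stress} assigns a real number $\omega_e$ to each contact so that
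\[
\sum_{e\text{ at }i}\omega_e\uu_{ie}=0\qquad\text{for every disk }i.
\]
The packing is \emph{isostatic} if its space of stresses has dimension one. Flexes and stresses are the kernel and cokernel of the same matrix, so
\begin{equation}\label{eq:count}
\#\{\text{contacts}\}=2n-\dim\{\text{flexes}\}+\dim\{\text{stresses}\}.
\end{equation}

The \emph{pressure} of a stress on disk $i$ is $\pi_i=\sum_{e\text{ at }i}\omega_e$. By \eqref{eq:first},
\begin{equation}\label{eq:work}
\sum_e\omega_e\,dg_e(\p',\rr')=-\sum_i\pi_ir_i'.
\end{equation}
Call a stress \emph{balanced} if all its pressures vanish. Balanced stresses are precisely the linear dependences among the $dg_e$. In the plane they are, up to normalization, the edge-length equilibrium stresses of \cite{CGT}.

A \emph{circuit} is a minimal set $\Gamma$ of contacts whose differentials $dg_e$ are dependent. It carries a balanced stress $\omega$ that is nonzero on every member of $\Gamma$. Let $m$ be the number of disks involved in $\Gamma$. Let $G$ be the graph on these disks whose edges are the members of $\Gamma$ other than wall contacts. It is simple by (i), and connected by minimality. From here to the end of Section~\ref{sec:dumbbells} we fix a circuit in an $L$-fine packing and ignore all contacts outside it. The next lemma is from \cite{CGT}.

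\begin{lemma}\label{lem:four}
The sign of $\omega$ changes at least four times around each vertex of $G$, wall contacts included.
\end{lemma}

\begin{proof}
Otherwise, at some vertex $i$, a line strictly separates the points $\uu_{ie}$ with $\omega_e>0$ from those with $\omega_e<0$. So some affine function $f$ has $\omega_ef(\uu_{ie})>0$ for all $e$ at $i$. But the sum of these terms is zero, because $\omega$ is balanced.
\end{proof}

Let $\deg i\ge4$ be the number of contacts at $i$, and let $w$ be the number of wall contacts. Then
\begin{equation}\label{eq:degree}
\sum_i(\deg i-4)+w=2|\Gamma|-4m,
\end{equation}
so $|\Gamma|\ge2m$. Call the circuit \emph{sparse} if $|\Gamma|\le2m+2$. Call a vertex \emph{regular} if it has exactly four contacts, none with the wall. By \eqref{eq:degree}, a sparse circuit has $w\le4$, and it has at most four irregular vertices, whose degrees add up to at most $20$.

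\section{Counting sign changes}

We apply Cauchy's count to the parts of $G$ that do not see the topology of $M$. Let $F$ be a connected subgraph of $G$, with at least one edge, all of whose cycles are contractible. Then $F$ lifts to the universal cover of the interior of $M$. This cover is a plane or a sphere, and in the second case we delete a point not on the lift of $G$. So $F$ becomes a plane graph.

Let $\ell$ be the length of the boundary walk of its unbounded face. At each of the $\ell$ corners of this walk, count the contacts not in $F$ whose radii leave the vertex inside that corner. Let $T$ be the total.

\begin{lemma}\label{lem:cauchy}
$T\ge\ell+4$.
\end{lemma}

\begin{proof}
Add to $F$ all lifted vertices and edges of $G$ that lie in its bounded faces, and let $F^+$ be the component of the result containing $F$. This is a finite simple plane graph, say with $v$ vertices and $e$ edges. Its $e-v+1$ bounded faces have total length $2e-\ell$. No radius to a wall contact enters a bounded face, since such a radius leaves every compact subset of the cover. So each corner of a bounded face lies between consecutive contacts.

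A bounded face of length $k\ge3$ has an even number of sign changes, hence at most $2k-4$. An outer corner containing $t$ further contacts accounts for at most $t+1$ sign changes. By Lemma~\ref{lem:four},
\[
4v\le2(2e-\ell)-4(e-v+1)+T+\ell=4v+T-\ell-4.\qedhere
\]
\end{proof}

A cycle \emph{turns} at a regular vertex if its two edges there are consecutive in the cyclic order. For a set $X$ of regular vertices, let $\partial X$ be the number of edges of $G$ with exactly one end in $X$. We write $G[X]$ for the induced subgraph.

\begin{corollary}\label{cor:local}
Let $X$ be a nonempty set of at most $L$ regular vertices.
\begin{enumerate}[(a)]
\item Every cycle in $G[X]$ turns at least four times. The graph $G[X]$ contains no triangle and no $K_{2,3}$.
\item Some vertex has degree at most $2$ in $G[X]$.
\item $\partial X\ge2\sqrt{|X|}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (ii), Lemma~\ref{lem:cauchy} applies to every connected subgraph of $G[X]$ with an edge. A vertex of a cycle contributes at most $2$ to $T$ if the cycle turns there, and $1$ otherwise. A plane $K_{2,3}$ has $\ell=4$ and $T\le6$. This proves (a). Since $T>\ell$, some corner of a component of $G[X]$ with an edge contributes at least $2$, which proves (b).

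For (c) we prove $|X|\le(\partial X)^2/4$ by induction on $|X|$. It holds for a single vertex, and it holds for $X$ if it holds for each component of $G[X]$. So let $F=G[X]$ be connected with $|X|\ge2$. Let $O$ be the set of vertices on its outer walk. Then $|O|\le\ell\le T-4\le\partial X-4$. The walk uses at least $|O|-1$ distinct edges, so the number of edges from $O$ to $X\setminus O$ is at most
\[
4|O|-2(|O|-1)-T\le2\ell+2-T\le T-6.
\]
Hence $\partial(X\setminus O)\le\partial X-6$, and
$|X|\le\partial X-4+(\partial X-6)^2/4\le(\partial X)^2/4$.
\end{proof}

\section{Dumbbells}\label{sec:dumbbells}

A \emph{dumbbell} is a pair $(C,C')$ of disjoint cycles of regular vertices such that exactly one edge of $G$ joins $C$ to $C'$.

\begin{proposition}\label{prop:three}
There is an absolute constant $L_0$ with the following property. Suppose that $L\ge L_0$, or that $M$ is closed with Euler characteristic $\chi\le0$ and $L\ge88+264|\chi|$. Then the graph of a sparse circuit contains dumbbells $(C_a,C_a')$, $a=1,2,3$, such that for $a<b$ the cycles $C_a$ and $C_b'$ are disjoint and have no edge between them.

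If $M$ is closed and $\chi>0$, there are no circuits, whatever $L$ is.
\end{proposition}

\begin{proof}[Proof of the statements about closed surfaces]
Take a thin neighborhood of $G$ in $M$ and cap each boundary curve with a disk, called a face. The resulting closed surface has Euler characteristic $\chi'\ge\chi$. Every face has length at least $3$, and those of length $3$ or $4$ are bounded by cycles. Define the \emph{slack} of a face of length $k$ to be $2k-4$ minus its number of sign changes. The slack is nonnegative, and it is at least $k/3$ when $k\ge5$. The numbers $2k-4$ add up to $4m-4\chi'$. So by Lemma~\ref{lem:four} the total slack is at most $-4\chi$. This is impossible if $\chi>0$.

Let $\chi\le0$. Mark the irregular vertices and the vertices of faces of length at least $5$. At most $q=4+12|\chi|$ vertices are marked. Signs alternate around a regular vertex, so every triangular face has a marked vertex. Thus a vertex at distance at least $2$ from all marked vertices is regular and is surrounded by four quadrilaterals.

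Suppose $G$ had diameter less than $11q$. The fundamental cycles of a breadth-first spanning tree would have length less than $22q\le L$, so all cycles of $G$ would be contractible. This contradicts Lemma~\ref{lem:cauchy}, since $T=0$ for $F=G$. So there are $q+1$ vertices at mutual distances at least $11$, and one of them, $x$, has no marked vertex within distance $5$.

Regard the quadrilaterals as unit squares and develop them around $x$. This gives a map from the grid $\{0,\dots,3\}\times\{0,\dots,4\}$ to $G$ that sends $(1,2)$ to $x$ and unit squares to faces, and is injective on the edges at each vertex. If two grid points had the same image, take a closest such pair and join them by a grid path with at most one bend. Its image would be a cycle of length at most $7$ that turns at most twice, contrary to Corollary~\ref{cor:local}(a). Similarly, an edge between the images of two nonadjacent grid points would give a cycle of length at most $8$ that turns at most three times. So the grid is an induced subgraph of $G$. Take for $C_a$ and $C_a'$ the unit squares with lower left corners $(0,a-1)$ and $(2,a)$.
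\end{proof}

In general $G$ need not contain a grid, or even a short cycle. In the next lemma we pass to a subgraph without sparse cuts, a device familiar from the work of Koml\'os and Szemer\'edi \cite{KS}. We also use the Moore bound of Alon, Hoory and Linial \cite{AHL}, in this form: a graph with $p$ vertices and average degree at least $3$ has a cycle of length at most $2\log_2p+2$.

\begin{lemma}\label{lem:dumbbell}
If $L$ exceeds a suitable absolute constant, then every nonempty set $Y$ of regular vertices with $\partial Y\le\sqrt{|Y|}$ contains a dumbbell $(C,C')$ with $|C|\le3\log_2|Y|$.
\end{lemma}

\begin{proof}
Fix $\ell_0$ so that
\begin{equation}\label{eq:l0}
\lceil\log_2(600\ell^2)\rceil\le\sqrt\ell\le\ell/8\qquad\text{for all }\ell>\ell_0.
\end{equation}
Put $\beta=600\ell_0^2$. We take $L\ge\beta$, and large in terms of $\beta$.

\emph{A subgraph without sparse cuts.} Let $P$ be a minimal nonempty subset of $Y$ with $\partial P\le\sqrt{|P|}$, and put $p=|P|$. By Corollary~\ref{cor:local}(c), $p>L$. Let $X\subset P$ with $0<|X|\le p/2$, and let $e(X)$ be the number of edges from $X$ to $P\setminus X$. By minimality,
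\[
2e(X)=\partial X+\partial(P\setminus X)-\partial P>\sqrt{|X|}+\sqrt{p-|X|}-\sqrt p\ge(2-\sqrt2)\sqrt{|X|}.
\]
Therefore
\begin{equation}\label{eq:expand}
|X|<16\,e(X)^2.
\end{equation}
In particular $G[P]$ is connected. All distances below are measured in $G[P]$.

\emph{Choice of $C$.} Let $S$ be the set of vertices of $P$ with a neighbor outside $P$, so $|S|\le\sqrt p$. Call a cycle $C$ in $G[P]$ \emph{deep} if its distance from every vertex of $S$ is at least $\beta+10\sqrt{|C|}$. Put $\rho=\beta+10\sqrt{3\log_2p}$. At most $4^{\rho+1}\sqrt p=o(p)$ vertices lie within distance $\rho$ of $S$. Deleting them leaves $2p-o(p)$ edges. As $p>L$ is large, the Moore bound gives a deep cycle of length at most $3\log_2p$. Let $C$ be a shortest deep cycle, and put $\ell=|C|$.

The cycle $C$ has no chord, since a chord gives a shorter deep cycle. Also no vertex off $C$ has two neighbors on $C$. For $\ell\le4$ this follows from Corollary~\ref{cor:local}(a). For $\ell\ge5$ such a vertex gives a cycle of length $\ell'\le\lfloor\ell/2\rfloor+2\le5\ell/6$ lying within distance $1$ of $C$. That cycle is deep, since $10(\sqrt\ell-\sqrt{\ell'})\ge1$.

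So $C$ has $2\ell$ neighbors, each joined to it by one edge. Let $W$ consist of $C$ and these neighbors. At most $6\ell$ edges leave $W$. By \eqref{eq:expand}, the components of $G[P\setminus W]$ with at most $p/2$ vertices contain at most $16(6\ell)^2$ vertices altogether. As $p$ is large and $\ell\le3\log_2p$, there is exactly one other component, $D$. The set $U=P\setminus D$ induces a connected graph, and $|U|\le600\ell^2$.

\emph{Choice of $C'$.} Suppose some neighbor of $C$ has two neighbors in $D$. Join these two by a path in $D$. This closes up to a cycle $C'$, and $(C,C')$ is a dumbbell.

Otherwise every vertex of $U\setminus S$ has degree at least $3$ in $G[U]$. We show that this is impossible. If $\ell\le\ell_0$, then $|U|\le\beta\le L$. Since $G[U]$ is connected and contains the deep cycle $C$, it misses $S$. This contradicts Corollary~\ref{cor:local}(b).

If $\ell>\ell_0$, put $j=\lceil\log_2(600\ell^2)\rceil$. By \eqref{eq:l0}, no vertex within distance $j$ of $C$ lies in $S$. So from a vertex of $C$ there start more than $2^j\ge|U|$ non-backtracking walks of length $j$ in $G[U]$. Two of them end at the same vertex. Their union contains a cycle of length at most $2j\le\ell/4$, whose distance from $S$ is at least
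\[
\beta+10\sqrt\ell-j\ge\beta+10\sqrt{\ell/4}.
\]
This is a deep cycle shorter than $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three} for $L\ge L_0$]
We have $m\ge2$, since no disk touches the wall four times. If $m\le L$, then Lemma~\ref{lem:cauchy} with $F=G$ gives $w\ge T>4$, contrary to sparseness. So $m>L$.

Let $Y_1$ be the set of regular vertices. Given $Y_a$, take a dumbbell $(C_a,C_a')$ in it by Lemma~\ref{lem:dumbbell}, and obtain $Y_{a+1}$ by deleting $C_a$ and its neighbors. Each step deletes at most $9\log_2m$ vertices. So for $a\le3$,
\[
|Y_a|\ge m-4-18\log_2m,\qquad\partial Y_a\le20+72\log_2m.
\]
If $L_0$ is large, the lemma therefore applies all three times.
\end{proof}

\section{Dimension calculations}\label{sec:dimension}

Let $\Gamma$ be a circuit with balanced stress $\omega$. We work in the $3m$-dimensional space of centers and radii of its disks. Let $K$ be the space of variations annihilated by all $dg_e$, $e\in\Gamma$. Then
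\begin{equation}\label{eq:dimK}
\dim K=3m-|\Gamma|+1.
\end{equation}
The packing is a critical point of $\sum_{e\in\Gamma}\omega_eg_e$. So this function has a well-defined Hessian $H$ there.

\begin{lemma}\label{lem:rank}
If $G$ contains three dumbbells as in Proposition~\ref{prop:three}, then the restriction of $H$ to $K$ has rank at least $3$.
\end{lemma}

\begin{proof}
Let $C$ be an oriented cycle of regular vertices. We define a variation $v_C$. Put $f_i=0$ for $i$ not on $C$. For $i$ on $C$, let $e^+$ and $e^-$ be the outgoing and incoming edges, and let $a,b$ be the other two. Three distinct points of a circle are affinely independent, so there is an affine function $f_i$ with
\[
f_i(\uu_{ia})=f_i(\uu_{ib})=0,\qquad f_i(\uu_{ie^+})=1/\omega_{e^+}.
\]
Since $\omega$ is balanced, $\sum_e\omega_ef_i(\uu_{ie})=0$, and so $f_i(\uu_{ie^-})=-1/\omega_{e^-}$. By \eqref{eq:first}, $v_C\in K$.

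The velocity $\p_i'$ of a center on $C$ is nonzero and perpendicular to $\uu_{ia}-\uu_{ib}$. Since $\uu_{ia}\cdot\uu_{ib}\ne1$, it is parallel to neither $\uu_{ia}$ nor $\uu_{ib}$.

If $C$ and $C'$ are disjoint, then $v_C$ and $v_{C'}$ move different disks. So $H(v_C,v_{C'})$ has one term for each edge $e=ij$ with $i\in C$ and $j\in C'$, namely $\omega_e$ times the mixed second derivative of $d_e$. Let $\nu$ be a parallel unit normal along $e$, and let $J\nu$ be the Jacobi field with $J=0$ and $J'=1$ at $\p_i$. The gradient of $d_e$ in $\p_i$ is $-\uu_{ie}$, and moving $\p_j$ turns $\uu_{ie}$ toward $\nu$ at the rate $(\p_j'\cdot\nu)/J(d_e)$. Hence the term is
\[
-\omega_e\,\frac{(\p_i'\cdot\nu)(\p_j'\cdot\nu)}{J(d_e)},
\]
which is nonzero by the previous paragraph. The matrix $\bigl(H(v_{C_a},v_{C_b'})\bigr)_{a,b}$ is therefore triangular with nonzero diagonal.
\end{proof}

Countably many of the neighborhoods described in Section~\ref{sec:jammed} cover all packings of $n$ disks that satisfy (i). So in the next two proofs we may work in one neighborhood, with a fixed finite list of gap functions.

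\begin{proposition}\label{prop:nobalanced}
Let $M$ and $L$ be as in Proposition~\ref{prop:three}. The ratio vectors of the $L$-fine packings of $n$ disks that have a nonzero balanced stress form a set of measure zero.
\end{proposition}

\begin{proof}
Such a packing contains a circuit $\Gamma$, on $m\ge2$ disks. Choose $e_0\in\Gamma$. Near the given position of these $m$ disks, the equations $g_e=0$ for $e\in\Gamma\setminus\{e_0\}$ define a manifold $Z$ with tangent space $K$. Every nearby position at which $\Gamma$ is still a circuit of contacts is a critical point of $g_{e_0}|_Z$.

On $Z$ we have $\omega_{e_0}g_{e_0}=\sum_e\omega_eg_e$, so the Hessian of $g_{e_0}|_Z$ at the given point is $H|_K/\omega_{e_0}$. If it has rank $\rho$, then $\rho$ of the partial derivatives of $g_{e_0}|_Z$ have independent differentials. So the nearby critical points lie in a submanifold of dimension $\dim K-\rho$.

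This dimension is at most $m-2$. If $\Gamma$ is not sparse, then already $\dim K\le m-2$ by \eqref{eq:dimK}. If $\Gamma$ is sparse, then $\dim K\le m+1$ because $|\Gamma|\ge2m$, and $\rho\ge3$ by Proposition~\ref{prop:three} and Lemma~\ref{lem:rank}.

On such a submanifold the $m-1$ ratios of the $m$ radii take values in a null set. By Fubini's theorem this confines $\bar\rr$ to a null set. For each $\Gamma$, countably many of the submanifolds cover all the positions in question.
\end{proof}

The remaining step is the application of Sard's theorem made in \cite{CGT}.

\begin{proposition}\label{prop:sard}
For almost every $\bar\rr$, a packing that satisfies (i), has ratio vector $\bar\rr$, and has no nonzero balanced stress has at most one dimension of stresses.
\end{proposition}

\begin{proof}
For each set $E$ of gap functions, the points at which they vanish and have independent differentials form a manifold $Z_E$. By Sard's theorem almost every $\bar\rr$ is a regular value of the ratio map on every $Z_E$. The packing lies in $Z_E$, where $E$ is its set of contacts. So for each $\rr'\in\R^n$ there are $\p'$ and $c\in\R$ such that $dg_e(\p',\rr'+c\rr)=0$ for all $e\in E$.

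Let $\omega$ be a stress with $\sum_i\pi_ir_i=0$. By \eqref{eq:work}, $\sum_i\pi_ir_i'=0$ for every $\rr'$. So $\omega$ is balanced, and hence zero. Thus the linear function $\sum_i\pi_ir_i$ is injective on the space of stresses.
\end{proof}

\section{The isostatic theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $L$ with the following property. For every container $M$ and every $n$, there is a set of ratio vectors of measure zero outside which the following hold.
\begin{enumerate}[(a)]
\item Every $L$-fine packing of $n$ disks in $M$ has at most one dimension of stresses. It has at most $2n+1-\tau$ contacts, where $\tau$ is the dimension of its space of trivial flexes.
\item Every jammed $L$-fine packing of $n$ disks in $M$ is isostatic. It has exactly $2n+1-\tau$ contacts if and only if it is infinitesimally rigid.
\end{enumerate}
If $M$ is closed with Euler characteristic $\chi$, one may instead take $L=88+264|\chi|$ when $\chi\le0$, and $L=2$ when $\chi>0$.
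\end{theorem}

\begin{proof}
Part (a) follows from Propositions~\ref{prop:nobalanced} and~\ref{prop:sard} and from \eqref{eq:count}. If a packing has no nonzero stress, then the linear functions $dg_e(\,\cdot\,,0)$ are independent, so some $\p'$ makes all of them positive. Moving in that direction opens every contact, and so the packing is not jammed. With (a) and \eqref{eq:count} this gives (b).
\end{proof}

Part (a) does not assume jamming, so it also covers packings with rattlers.

\begin{corollary}\label{cor:small}
Let $M$ be a compact Riemannian surface with smooth, possibly empty, boundary. There is $\epsilon>0$ such that, for every $n$ and almost every ratio vector, all jammed packings of $n$ disks with those ratios and with radii less than $\epsilon$ are isostatic.
\end{corollary}

\begin{proof}
Small disks are strictly convex, and their boundaries curve more sharply than the wall. Each touches another small disk, or the wall, at most once. A cycle of at most $L$ contacts has length less than $2L\epsilon$, so it is contractible when $\epsilon$ is small. Thus the packings are $L$-fine.
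\end{proof}

\begin{corollary}\label{cor:hyperbolic}
Let $M$ be a closed surface of nonpositive curvature, and let $\operatorname{sys}(M)$ be the length of its shortest noncontractible loop. For almost every ratio vector, every jammed packing of $n$ disks with those ratios and with radii less than $\operatorname{sys}(M)/(2L)$ has exactly
\[
2n+1-\dim\operatorname{Isom}(M)
\]
contacts. On every closed hyperbolic surface this number is $2n+1$.
\end{corollary}

\begin{proof}
There are no conjugate points, and homotopic geodesics with the same endpoints coincide. So the bound on the radii makes the packing $L$-fine. Infinitesimal rigidity follows by the standard argument \cite{Con}. Given a flex $\p'$, move each center along the geodesic with initial velocity $\p_i'$. Each $d_e$ is convex along this motion and has derivative zero at the start, so the disks remain a packing for a short time. Since the packing is jammed, the motion stays in an orbit of the compact Lie group $\operatorname{Isom}(M)$. Hence $\p'$ is trivial. Killing fields on $M$ are parallel by Bochner's theorem, so $\tau=\dim\operatorname{Isom}(M)$.
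\end{proof}

\section{The case of short cycles}\label{sec:hart}

\begin{theorem}\label{thm:hart}
For every $n\ge8$ there are a container of constant curvature $1$ and a nonempty open set of ratio vectors, each of which belongs to a jammed, infinitesimally rigid, $3$-fine packing of $n$ disks with $2n+2$ contacts and two dimensions of stresses. So Theorem~\ref{thm:main} is false for $L\le3$.
\end{theorem}

Hart's extension of Feuerbach's theorem says that four suitably chosen circles tangent to three given circles are all tangent to a fourth \cite{Coolidge}. The tangencies form a $K_{4,4}$, and one of them is forced by the others. Some of them are internal, so the classical figure is not a packing. We use another real form of the same algebraic identity, in which the two kinds of tangency become external tangency to a disk and external tangency to its mirror image.

In this section $i,j\in\{0,1,2,3\}$, and $(k,l,m)$ denotes any ordering of $(1,2,3)$. Let $s_1,s_2,s_3>0$ and $c_k=\sqrt{1+s_k^2}$. Define symmetric $4\times4$ matrices $B$ and $N$ by
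\begin{gather*}
B_{jj}=1,\qquad B_{0k}=\frac{c_lc_m-1}{s_ls_m},\qquad B_{lm}=\frac{c_lc_m+1}{s_ls_m},\\
N_{00}=1+c_1c_2+c_1c_3+c_2c_3,\qquad N_{kk}=1+c_lc_m-c_kc_l-c_kc_m,\qquad N_{lm}=-N_{0k}=s_ls_m.
\end{gather*}
Let $h$ be the Hadamard matrix with $h_{kl}=-1$ and all other entries $1$. Multiplying out, with $s_k^2=c_k^2-1$, gives $NB=4I$. It also shows that $A=hB^{-1}h=\frac14hNh$ has entries
\[
A_{ii}=1,\qquad A_{0k}=c_lc_m-s_ls_m,\qquad A_{lm}=c_lc_m+s_ls_m.
\]
If the $s_k$ are distinct, then $c_lc_m-s_ls_m>1$, and so all off-diagonal entries of $A$ and $B$ exceed $1$.

Give $V=\C\oplus\R^2$ the form
\[
\langle(\zeta,y),(\zeta',y')\rangle=\operatorname{Re}(\zeta\overline{\zeta'})-y\cdot y'
\]
of signature $(2,2)$. Let $X$ be the set of all choices of $s_1,s_2,s_3$ together with a basis $b_0,\dots,b_3$ of $V$ with Gram matrix $B$. Define $a_i\in V$ by $\langle a_i,b_j\rangle=h_{ij}$. The $a_i$ have Gram matrix $A$, so all eight vectors are unit vectors.

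One point $x_*\in X$ has $s_1=s_2=s_3=1$ and
\[
a_0=b_0=(1,0),\qquad a_k=(1-\mathrm i\kappa,-\kappa\mathbf n_k),\qquad b_k=(1+\mathrm i\kappa,\kappa\mathbf n_k),
\]
where $\kappa=2/\sqrt3$ and the $\mathbf n_k$ are unit vectors at angles of $120^\circ$. Since $B$ is always invertible, it always has signature $(2,2)$. Thus $X$ is an $O(2,2)$-bundle over $\R_{>0}^3$, and so a real analytic manifold of dimension $9$.

To a unit vector $v=(\zeta,y)$ attach the points $\p^\pm(v)=(y,\pm1)/|\zeta|$ of the unit sphere. They are mirror images in the equator. For unit vectors $v,v'$, directly from the definitions,
\begin{equation}\label{eq:tangent}
\langle v,v'\rangle=\pm1\quad\Longleftrightarrow\quad\p^+(v)\cdot\p^\pm(v')=\cos(\arg\zeta'-\arg\zeta).
\end{equation}
Give each of our eight vectors the center $\p^+$, and give them the radii
\[
r(a_i)=-\arg\zeta(a_i),\qquad r(b_j)=\arg\zeta(b_j).
\]
Call a point of $X$ \emph{good} if the $s_k$ are distinct and all eight radii lie in $(0,\pi/2)$. At a good point, \eqref{eq:tangent} says that the disk $a_i$ is externally tangent to the disk $b_j$ when $h_{ij}=1$, and to its mirror image when $h_{ij}=-1$. This gives four points of tangency on each disk, and they are distinct. Indeed, if two coincided, the two neighbors would be internally tangent or equal, and \eqref{eq:tangent} would make an off-diagonal entry of $A$ or $B$ equal to $\pm1$.

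\begin{lemma}\label{lem:good}
The good points form an open set with $x_*$ in its closure.
\end{lemma}

\begin{proof}
Openness is clear. At $x_*$ the radii of $a_0$ and $b_0$ are zero, and the other six equal $\arctan\kappa$. Let points with distinct $s_k$ tend to $x_*$. The vector $d=b_0-a_0$ satisfies
\[
\langle d,d\rangle=\langle d,b_0\rangle=0,\qquad\langle d,b_k\rangle=B_{0k}-1>0.
\]
So every limit of its direction has the form $\pm(\mathrm i,\mathbf n)$ with $|\mathbf n|=1$. Pairing with $b_1+b_2+b_3$, whose limit is $(3+3\mathrm i\kappa,0)$, shows that the sign is $+$. Hence eventually $r(a_0)+r(b_0)>0$. Multiplying all the $\zeta$ by a suitable unit complex number near $1$ makes these two radii equal, and so positive.
\end{proof}

\begin{lemma}\label{lem:free}
The eight radii have independent differentials on a dense open subset of $X$.
\end{lemma}

\begin{proof}
Conjugating $\zeta$ and reflecting $y$ permute the four components of $X$ transitively, and they change the radii at most by sign. By analyticity and Sard's theorem, it is enough to show that the image of the radii has an interior point.

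Put $\eta_j=\zeta(b_j)$, so that $\zeta(a_i)=\frac14(hN\eta)_i$. Every $\eta\in\C^4$ with
\begin{equation}\label{eq:null}
\eta^TN\eta=0,\qquad\bar\eta^TN\eta>0
\end{equation}
arises in this way up to a positive factor. This is because \eqref{eq:null} says that its real and imaginary parts are orthogonal covectors of equal positive norm. Multiplying $\eta$ by a unit complex number shifts all eight arguments equally. So we set $\eta_0=1$. It remains to show that the seven functions $\arg\eta_k$ and $\arg(hN\eta)_i$ have independent differentials somewhere on the set of $(s,\eta)$ satisfying \eqref{eq:null}.

Put $s_k=\varepsilon\alpha_k$, $\eta_k=\theta_k/s_k$ and $\mu_k=\theta_l+\theta_m-\theta_k$. Then
\[
(N\eta)_0=4-\varepsilon\sum_k\frac{\alpha_l\alpha_m}{\alpha_k}\theta_k+O(\varepsilon^2),\qquad(N\eta)_k=\varepsilon\alpha_k\mu_k+O(\varepsilon^2).
\]
Replace the four functions $\arg(hN\eta)_i$ by the four combinations $\varepsilon^{-1}\sum_ih_{ij}\arg(hN\eta)_i$. All our functions and equations now extend analytically to $\varepsilon=0$, and it suffices to check independence there.

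At $\varepsilon=0$ the equation in \eqref{eq:null} becomes the smooth quadric $\sum_k\theta_k\mu_k=-4$. We work near its point $\theta_1=\theta_2=\theta_3=\mathrm i\kappa$, where the inequality in \eqref{eq:null} holds. Write $\nu_k=\im\mu_k>0$. Up to sign, the seven functions become $\arg\theta_k$, $w_k=\alpha_k\nu_k$ and
\[
\Phi=\sum_k\frac{\alpha_l\alpha_m}{\alpha_k}\im\theta_k=\sum_k\frac{w_lw_m}{w_k}\,q_k,\qquad\text{where }q_k=\frac12\Bigl(\frac{\nu_k}{\nu_l}+\frac{\nu_k}{\nu_m}\Bigr).
\]
Use the $w_k$ as coordinates in place of the $\alpha_k$. The holomorphic function $\theta_1\mu_1$ on the quadric has nonzero derivative in the direction $(2,-1,-1)$ at our point. So we can choose a nearby $\theta$ at which it is not real.

A tangent vector annihilated by all $d\arg\theta_k$ and $dw_k$ has $d\theta_k=\lambda_k\theta_k$, with $\lambda_k$ real and $\sum_k\lambda_k\theta_k\mu_k=0$. Such vectors form a line, and for a nonzero one the $\lambda_k$ are not all equal. So this vector changes the ratios of the $\im\theta_k$, and therefore those of the $\nu_k$. Near $\nu_1=\nu_2=\nu_3$ the map $(q_1,q_2,q_3)$ is an immersion of the space of these ratios, so some $dq_k$ is nonzero on the vector. The three monomials $w_lw_m/w_k$ are linearly independent. Hence for suitable $w_1,w_2,w_3>0$ the differential $d\Phi$ is nonzero on it too.
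\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hart}]
\emph{The surface.} By the two lemmas, there are good points $x$ arbitrarily close to $x_*$ at which the radii have independent differentials and the center of $b_0$ is not the pole. Fix such a point. Enlarge each of the eight disks slightly to an open cap, each in its own copy of the sphere. For each $i$ and $j$, glue the caps $a_i$ and $b_j$ along the small lens in which the first overlaps the second, if $h_{ij}=1$, or the mirror image of the second, if $h_{ij}=-1$. The four lenses in each cap have disjoint closures, so the result is a surface of curvature $1$. In it the point $x$, and every nearby point of $X$, gives a packing with contact graph $K_{4,4}$.

Since the radii vary freely while the sixteen contacts persist, \eqref{eq:work} shows that every stress at $x$ is balanced. A balanced stress that vanishes on one edge vanishes on all edges at its two ends, because three points of a circle are affinely independent. It then vanishes everywhere. So there is at most one dimension of stresses. By \eqref{eq:count} there is at most one dimension of flexes, and it is spanned by the rotation $z$ about the polar axis.

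\emph{Positive forces.} At $x_*$ the fifteen edges other than $a_0b_0$ have positive length. The centers of $a_0$ and $b_0$ are at the north pole. From $a_k$, the edges to $b_0$ and $b_k$ point due north. The unit vectors along the other two edges have northward component $-3/4$ and opposite nonzero eastward components. The same holds at $b_k$. So weight $4$ on the six edges $a_kb_l$ and weight $3$ on the other nine are in equilibrium at every vertex.

Consider a flex of these fifteen edges at $x_*$ that fixes $b_0$ and $a_1$. The edges $a_kb_0$ fix the latitudes of the $a_k$. Then the edges $a_kb_k$ fix the latitudes of the $b_k$, and the edges $a_0b_k$ fix $a_0$. The six edges $a_kb_l$ form a cycle and force all six longitudes to change at the same rate, which is zero because $a_1$ is fixed. So the flex vanishes. Dually, the twelve equilibrium equations at the six vertices other than $b_0$ and $a_1$ are independent as equations in the fifteen weights. Hence, if $x$ is close enough to $x_*$, there are positive weights $\omega_e$ on all sixteen edges, small on $a_0b_0$, that are in equilibrium at those six vertices.

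\emph{The wall.} Let $F_0$ and $F_1$ be the values of $\sum_e\omega_e\uu_{ie}$ at $b_0$ and at $a_1$. Since $z$ spans the flexes, the pairs that arise from real weights in equilibrium at the other six vertices are exactly those with $F_0\cdot z+F_1\cdot z=0$. The field $z$ is nonzero at both centers. So after a small change of the weights, $F_0\cdot z\ne0$, and neither $-F_0$ nor $-F_1$ points at an existing contact. Cut each of these two caps along the great circle tangent to its disk in the direction $-F_0$ or $-F_1$, and let the cuts be the wall. Give the two wall contacts the weights $|F_0|$ and $|F_1|$. We now have $18$ contacts, a stress that is positive on all of them, and no nonzero flex.

If $n>8$, do the following $n-8$ times. In place of one wall contact, glue on a new small disk touching at the same point, and give it two wall contacts at $\pm120^\circ$ from that point. This adds one disk and two contacts. There is still a positive stress, and still no nonzero flex.

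The packing now has $2n+2$ contacts, so it has two dimensions of stresses by \eqref{eq:count}. It satisfies (i), since the radii are less than $\pi/2$ and the wall is geodesic. Its contact graph has no triangle, so it is $3$-fine. It is also jammed. Otherwise other packings with the same radii would accumulate at it, and a limiting direction $\p'\ne0$ would have all $dg_e(\p',0)\ge0$. The positive stress would force equality throughout, making $\p'$ a flex. All these properties pass to nearby packings with the same contacts, because the rank $2n$ is maximal and so the space of stresses varies continuously.

\emph{The ratios.} The point of $X$, together with the centers and radii of the new disks, ranges over a manifold of dimension $9+3(n-8)=3n-15$. Map it to $\R^{3n-15}$ by the $n-1$ ratios and the $2n-14$ gaps other than the original sixteen. A vector in the kernel of the derivative gives a variation with $\rr'=c\rr$ and all $dg_e=0$. By \eqref{eq:work} for the positive stress, $c=0$. Then $\p'$ is a flex, so $\p'=0$. The vector itself is zero, because a tangent vector of $X$ that fixes the radii is a multiple of the rotation $z$, which moves the centers. By the inverse function theorem, every nearby ratio vector is attained with all $2n+2$ gaps equal to zero.
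\end{proof}

\section{Remarks and related work}

The theorem of \cite{CGSY} allows disks of any size, at the price of a generic flat torus. Theorem~\ref{thm:main} fixes an arbitrary container, at the price of fineness. Theorem~\ref{thm:hart} shows that a price of this kind has to be paid.

When $M$ is closed with $\chi>0$, our proof uses no dumbbells and is the argument of \cite{CGT} carried over to a curved metric. A similar use of Cauchy's count was found independently by Bowers, Bowers and Pratt \cite{BBP}. In higher genus, Bonsante and Wolf \cite{BW} study the rigidity of triangulated packings on a fixed projective surface, where the radii are not prescribed. Frameworks with generic vertex positions on compact hyperbolic surfaces are treated in \cite{DLMNSV}, but the centers of a packing are not in generic position. Jamming on curved surfaces has been studied numerically in \cite{BA}.

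Several questions remain open.

\begin{enumerate}
\item What is the least $L$ in Theorem~\ref{thm:main}? It is at least $4$. The absolute constant given by Lemma~\ref{lem:dumbbell} is enormous, and we have not tried to reduce it.

\item Can condition (ii) be dropped on closed hyperbolic surfaces? The example of Section~\ref{sec:hart} has a cycle whose holonomy is a reflection, which cannot happen there.

\item Can osculating contacts be allowed? They do not occur for small disks, or on closed surfaces of nonpositive curvature. Where they do occur, the gaps need not be smooth functions, and our argument does not apply.
\end{enumerate}

\end{document}
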